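\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\dH{\dim_{\mathcal{H}}}
\def\dF{\dim_{\mathcal{F}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Fourier Frames on Salem Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq1$ and $0<s\leq d$ we construct an $s$-dimensional Salem set in $[0,1]^d$ on which no measure of Fourier dimension larger than $2s/3$ admits a Fourier frame. This strengthens a theorem of Li and Liu, which gives individual Salem measures without Fourier frames in the line.

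The threshold is optimal. The support of any compactly supported measure of Fourier dimension $s$ is also the support of a measure of Fourier dimension at least $2s/3$ with an orthonormal basis of exponentials. We also characterize the compact sets that carry a measure of Fourier dimension at least $s$ with a Fourier frame.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a nonzero finite Borel measure with compact support in $\R^d$, and write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A countable system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Fourier frame for $\mu$ if, for some $0<A\leq B<\infty$,
$$A\|f\|_{L^2(\mu)}^2\leq\sum_{\lambda\in\Lambda}|\hat{f\mu}(\lambda)|^2\leq B\|f\|_{L^2(\mu)}^2,\quad\forall\,f\in L^2(\mu).$$
Riesz bases of exponentials are Fourier frames. When $L^2(\mu)$ has an orthonormal basis of exponentials, $\mu$ is called spectral.

Frames go back to Duffin and Schaeffer \cite{DS52}. Lebesgue measure on a set of finite measure always has a Fourier frame \cite{NOU16}, but singular measures behave in many ways. The one-fourth Cantor measure is spectral \cite{JP98}, while the one-third Cantor measure was recently shown to have no Fourier frame \cite{DLT26}\cite{FSW26}. General obstructions were found in \cite{HLL13}\cite{DL14}\cite{Lev18}.

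We are concerned with measures whose Fourier transform decays; definitions are recalled in Section \ref{sec-prelim}. Iosevich, Lai, Liu and Wyman \cite{ILLW22} proved that the surface measure on the sphere has no Fourier frame. Li and Liu \cite[Theorem 1.1]{LL25} then constructed, for every $0<s\leq1$, Salem measures of dimension $s$ in $[0,1]$ without Fourier frames. In the other direction, Lai, Shi and Xie \cite{LSX26} and Fu, Wang and Zhu \cite{FWZ26} constructed spectral Salem measures of every dimension $0<s\leq d$ on special Moran sets in $\R^d$.

Each of these results on Salem measures concerns a particular measure. They leave open whether a Salem set can rule out frames for all of its measures of maximal Fourier dimension. We show that it can, in every dimension and with room to spare.

\begin{thm}\label{thm-main}
For every $d\geq1$ and $0<s\leq d$ there is a compact set $E\subset[0,1]^d$ such that
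\begin{enumerate}[(i)]
\item $E$ is the support of an $s$-dimensional Salem measure;
\item no measure $\nu$ on $E$ with $\dF\nu>2s/3$ admits a Fourier frame.
\end{enumerate}
\end{thm}

The case $d=1$ contains the theorem of Li and Liu. One would like to replace $2s/3$ by $0$. However, no improvement is possible, even if one only wants to rule out orthonormal bases.

\begin{thm}\label{thm-spectral}
Let $\mu$ be a measure on $\R^d$ with $\dF\mu\geq s>0$. Then there is a spectral probability measure $\nu$ with $\supp\nu=\supp\mu$ and $\dF\nu\geq2s/3$.
\end{thm}

No arithmetic structure is assumed here. For the set in Theorem \ref{thm-main}, the two theorems show that the largest Fourier dimension of a measure with a Fourier frame is exactly $2s/3$, and that a spectral measure attains it.

Our last result describes when no Fourier dimension has to be lost. Denote
$$M_\mu(r):=\sup_x\mu(B(x,r)).$$
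Li and Liu observed that heavy balls at all scales obstruct Fourier frames. At the level of sets this is the only obstruction.

\begin{thm}\label{thm-Riesz}
Let $E\subset\R^d$ be compact and $0<s\leq d$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some measure $\nu$ on $E$ with $\dF\nu\geq s$ admits a Fourier frame.
\item Some measure $\nu$ on $E$ with $\dF\nu\geq s$ admits a Riesz basis of exponentials.
\item Some measure $\mu$ on $E$ satisfies $\dF\mu\geq s$ and
\begin{equation}\label{light}
\liminf_{r\to0}r^{-\alpha}M_\mu(r)=0,\quad\forall\,\alpha<s.
\end{equation}
\end{enumerate}
Given $\mu$ as in (c), one can take $\supp\nu=\supp\mu$ in (b), with Riesz constants arbitrarily close to $1$.
\end{thm}

For example, the whole sphere is the support of a Salem measure with a Riesz basis of exponentials. So is the support of the almost Ahlfors-David regular measure in \cite[Theorem 3.1]{LL25}, although that measure has no frame. We do not know whether ``Riesz'' can be replaced by ``orthonormal'' in (b).

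\subsection*{Organization}
Section \ref{sec-prelim} contains definitions, the nonexistence criterion and an outline of the ideas. Theorem \ref{thm-main} is proved in Section \ref{sec-Cantor}. Theorems \ref{thm-spectral} and \ref{thm-Riesz} are proved together in Sections \ref{sec-lemmas}--\ref{sec-complete}.

\subsection*{Notation}
We write $e(u)=e^{2\pi iu}$ and $\hat\tau(\xi)=\int e_{-\xi}\,d\tau$. Unless called complex, a measure is positive, finite, nonzero and compactly supported. The torus $\T^k=\R^k/\Z^k$ has Haar measure $dy$. A trigonometric polynomial on $\R^d$ is a finite linear combination of the $e_\xi$, $\xi\in\R^d$. The notation $X\lesssim Y$ means $X\leq CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\section{Preliminaries}\label{sec-prelim}
\subsection{Salem sets and Salem measures}
For a complex measure $\tau$ put
$$\|\tau\|_{(\beta)}:=\sup_{\xi\in\R^d}(1+|\xi|)^{\beta/2}|\hat\tau(\xi)|.$$
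The Fourier dimension of a measure is $\dF\mu:=\sup\{\beta\in[0,d]:\|\mu\|_{(\beta)}<\infty\}$. One always has $\dF\mu\leq\dH\supp\mu$ (see \cite{Mat15}). When both equal $s$, we call $\mu$ an $s$-dimensional Salem measure, and its support is a Salem set. If $h$ is smooth, then $\|h\mu\|_{(\beta)}\lesssim_h\|\mu\|_{(\beta)}$, as one sees by cutting off $h$ and writing $\hat{h\mu}=\hat h*\hat\mu$.

We shall use a standard consequence of Hoeffding's inequality. If $\varepsilon_j$ are independent random signs and $z^1,\dots,z^L$ are nonzero complex vectors, then
\begin{equation}\label{signs}
\E\max_{l\leq L}\frac{|\sum_j\varepsilon_jz^l_j|}{\|z^l\|_{\ell^2}}\lesssim\sqrt{\log(2L)}.
\end{equation}

\subsection{A criterion for the nonexistence of Fourier frames}
The following is \cite[Proposition 2.2]{LL25} with $f=1$. It combines arguments from \cite{ILLW22} and \cite{Shi21}, and we include the short proof.

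\begin{prop}\label{prop-heavy}
If $\mu$ admits a Fourier frame and $0<\alpha<\dF\mu$, then $\liminf_{r\to0}r^{-\alpha}M_\mu(r)=0$.
\end{prop}
\begin{proof}
Suppose not. Then for each $R\geq1$ there is a ball $I$ of radius $(10R)^{-1}$ with $\mu(I)\gtrsim R^{-\alpha}$. Since $|\hat{\mu|_I}|\geq\mu(I)/2$ on $B(0,R)$, the upper frame bound gives $\#(\Lambda\cap B(0,R))\lesssim R^\alpha$.

Take $\alpha<\beta<\dF\mu$. The lower frame bound for $e_\xi$ gives $1\lesssim\sum_\lambda(1+|\lambda-\xi|)^{-\beta}$. Averaging over $|\xi|\leq R$ and using $\beta<d$, we get
$$1\lesssim\sum_{\lambda\in\Lambda}\max\{R,|\lambda|\}^{-\beta}\lesssim R^{\alpha-\beta},$$
which fails for large $R$.
\end{proof}

\subsection{The key ideas}
A measure with Fourier dimension above $2s/3$ must give its fair share of mass to a periodic family of $R^{-1}$-cubes of density $R^{-s/3}$. A random set can meet this family in only $R^{s/3}$ cubes and still be Salem of dimension $s$. This forces a cube of mass $R^{-2s/3}$. Conversely, a measure of Fourier dimension $s$ has at most about $R^{s/3}$ cubes heavier than this, and deleting them changes its Fourier transform by about $R^{-s/3}$ at most.

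To produce bases we change the measure infinitely many times by high frequency factors, as in Riesz products and in Kaufman's construction \cite{Kau81}. Each change adds to the spectrum a random arithmetic progression of large rank. Its difference set is small, so there are few orthogonality relations, and they can be solved exactly.

\section{Random Cantor sets: no Fourier frames}\label{sec-Cantor}
In this section we prove Theorem \ref{thm-main}. The martingale method for Fourier decay is familiar from \cite{LP09}\cite{Che16}\cite{SS18}. What we add is the thinning along marked progressions.

\subsection{The construction}
Fix a nonnegative $\phi\in C_0^\infty((-\frac34,\frac34)^d)$ with $\sum_{v\in\Z^d}\phi(\cdot-v)=1$. Put $R_0=1$ and, for $j\geq1$,
$$R_j=2^{j^2},\quad K_j=\lfloor R_j^{s/(3d)}\rfloor,\quad p_j=(R_{j-1}/R_j)^{d-s},\quad\phi_{j,v}(x)=\phi(R_jx-v).$$
The random choices below are independent for different levels $j$. Choose $\theta_j$ uniformly from $\{0,\dots,K_j-1\}^d$, and call $v\in\Z^d$ \emph{marked} at level $j$ if $v\equiv\theta_j\pmod{K_j}$. Let $p_{j,v}=p_jK_j^{-d}$ for marked $v$, and $p_{j,v}=p_j$ otherwise. Given $\theta_j$, let the $X_{j,v}$ be independent, equal to $p_{j,v}^{-1}$ with probability $p_{j,v}$ and to $0$ otherwise. Then
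\begin{equation}\label{moments}
\E(X_{j,v}\mid\theta_j)=1,\qquad\E X_{j,v}^2\leq2/p_j.
\end{equation}
Fix a nonnegative $f_0\in C_0^\infty((0,1)^d)$ of integral $1$, and define
$$Y_j=\sum_vX_{j,v}\phi_{j,v},\qquad f_j=f_0Y_1\cdots Y_j.$$
By \eqref{moments} and convexity, $\E Y_j(x)=1$ and $\E Y_j(x)^2\leq2/p_j$. Also $\E|\partial^\alpha Y_j(x)|\lesssim_\alpha R_j^{|\alpha|}$. Independence and the Leibniz rule give
\begin{equation}\label{fj}
\E\int f_j=1,\qquad\E\int f_j^2\lesssim2^jR_j^{d-s},\qquad\E\int|\partial^\alpha f_j|\lesssim_\alpha((j+1)R_j)^{|\alpha|}.
\end{equation}

\begin{lem}\label{lem-decay}
For every $0\leq\beta<s$ we have $\sum_j\E\|f_j-f_{j-1}\|_{(\beta)}<\infty$.
\end{lem}
\begin{proof}
Write $\Delta_j=f_j-f_{j-1}=\sum_v(X_{j,v}-1)f_{j-1}\phi_{j,v}$, a finite sum. Choose $\epsilon>0$ with $(1+\epsilon)\beta<s$. Let $\Xi$ be an $R_j^{-d}$-net of $B(0,R_j^{1+\epsilon})$ with $\log\#\Xi\lesssim j^2$, and let $m_v=\int f_{j-1}\phi_{j,v}$.

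Conditionally on $\theta_j$ and the previous levels, the $X_{j,v}-1$ are independent and centered. By symmetrization we may replace them by $\varepsilon_vX_{j,v}$ at the cost of a factor $2$. Then \eqref{signs} gives
$$\E\max_\Xi|\hat{\Delta_j}|\lesssim j\Big(\E\sum_vX_{j,v}^2m_v^2\Big)^{1/2}\lesssim j\,2^{j/2}R_j^{-s/2}.$$
In the last step we used $\sum_vm_v^2\leq R_j^{-d}\int f_{j-1}^2$ together with \eqref{moments} and \eqref{fj}. The Lipschitz constant of $\hat{\Delta_j}$ has bounded expectation, so the same bound holds for the supremum over $B(0,R_j^{1+\epsilon})$. Outside this ball we integrate by parts $L$ times and use \eqref{fj}. Altogether,
$$\E\|\Delta_j\|_{(\beta)}\lesssim_LR_j^{(1+\epsilon)\beta/2}\big(j\,2^{j/2}R_j^{-s/2}+j^LR_j^{-\epsilon L}\big),$$
which is summable when $L$ is large.
\end{proof}

Almost surely, therefore, $f_j\,dx$ converges weakly to some $\mu\geq0$ with $\|\mu\|_{(\beta)}<\infty$ for all $\beta<s$. The case $\beta=0$ gives $\E\mu(\R^d)=1$, so $\mu\neq0$ with positive probability. Let $E=\supp\mu$. Then $E\subset\supp f_j$ for every $j$.

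\subsection{Counting cubes}
Put
$$Q_{j,v}=R_j^{-1}(v+[-\tfrac12,\tfrac12]^d),\qquad I_{j,v}=R_j^{-1}(v+[-\tfrac14,\tfrac14]^d).$$
For each $i\leq j$, the cube $Q_{j,v}$ meets the supports of at most $3^d$ of the functions $\phi_{i,u}$. If it meets $E$, one of the corresponding $X_{i,u}$ is nonzero for every $i\leq j$. This has probability at most $3^{dj}p_1\cdots p_j=3^{dj}R_j^{s-d}$.

At level $j$, the smaller cube $I_{j,v}$ meets only the support of $\phi_{j,v}$. The event that $v$ is marked and $X_{j,v}\neq0$ has probability $p_jK_j^{-2d}$. So the probability that $v$ is marked and $I_{j,v}$ meets $E$ is at most $3^{dj}R_j^{s-d}K_j^{-2d}$.

Only $O(R_j^d)$ indices $v$ are relevant. By Markov's inequality and the Borel-Cantelli lemma, almost surely for all large $j$,
\begin{align}
\#\{v:Q_{j,v}\cap E\neq\emptyset\}&\leq4^{dj}R_j^s,\label{count1}\\
\#\{v\text{ marked}:I_{j,v}\cap E\neq\emptyset\}&\leq4^{dj}R_j^sK_j^{-2d}.\label{count2}
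\end{align}
Fix a realization with all these properties and $\mu\neq0$. By \eqref{count1}, $\dH E\leq s$. Hence $\mu$ is an $s$-dimensional Salem measure, which proves (i).

\subsection{Heavy balls}
Let $\nu$ be a probability measure on $E$, and suppose $2s/3<\beta<\dF\nu$. Take a nonnegative $\chi\in C_0^\infty((-\frac14,\frac14)^d)$ of integral $1$. By Poisson summation,
$$\int\sum_{v\text{ marked}}\chi(R_jx-v)\,d\nu(x)=K_j^{-d}\sum_{m\in\Z^d}\hat\chi\Big(\frac m{K_j}\Big)e\Big(-\frac{m\cdot\theta_j}{K_j}\Big)\hat\nu\Big(-\frac{R_jm}{K_j}\Big).$$
The term $m=0$ of the last sum equals $1$. The other terms contribute
$$\lesssim R_j^{-\beta/2}\sum_{m\neq0}|\hat\chi(m/K_j)|\,|m/K_j|^{-\beta/2}\lesssim K_j^dR_j^{-\beta/2}\leq R_j^{s/3-\beta/2}\to0.$$
So for large $j$ the marked cubes $I_{j,v}$ have total mass $\gtrsim K_j^{-d}$. By \eqref{count2}, one of them has mass
$$\gtrsim4^{-dj}R_j^{-s}K_j^d\gtrsim4^{-dj}R_j^{-2s/3}.$$
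Both $4^{dj}$ and $R_j/R_{j-1}$ are $R_j^{o(1)}$. It follows that $M_\nu(r)\gtrsim_\alpha r^\alpha$ for all $0<r\leq1$ and every $\alpha>2s/3$. Taking $\alpha<\beta$ in Proposition \ref{prop-heavy}, we conclude that $\nu$ has no Fourier frame. This proves Theorem \ref{thm-main}.

\section{Exponential bases: auxiliary lemmas}\label{sec-lemmas}
We treat two cases in parallel.
\begin{itemize}
\item Case O (Theorem \ref{thm-spectral}). A probability measure $\mu$ is \emph{admissible} if $\dF\mu\geq s$. We put $s_*=2s/3$.
\item Case R (Theorem \ref{thm-Riesz}). An admissible measure must also satisfy \eqref{light}. We put $s_*=s$.
\end{itemize}
In both cases, a probability measure with a smooth density with respect to an admissible one is admissible.

Fix $0<\beta<s_*$. Choose $\sigma<s$ and $\gamma$ such that
$$\beta<\gamma<t,\qquad\text{where }t:=\begin{cases}2\sigma/3&\text{in Case O},\\ \sigma&\text{in Case R}.\end{cases}$$
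Note that $t\leq\sigma<d$. Fix an integer $k\geq d$, large enough for Lemma \ref{lem-progression} below, such that
\begin{equation}\label{choice-k}
(1+d/k)\beta<\gamma,\qquad d^2/k<t-\beta.
\end{equation}
It will be important that $k$ depends only on the exponents, and not on the measure.

Let $\mu$ be admissible. For a large parameter $R$ put
$$n=\lceil R^{\gamma/k}\rceil,\qquad N=n^k\approx R^\gamma,\qquad T=R^{1+d/k}.$$
In this section and the next, implicit constants are independent of $R$, and $o(1)$ refers to $R\to\infty$. By \eqref{choice-k}, $T^{\beta/2}N^{-1/2}$ is at most a constant times a negative power of $R$.

Let $b_1,\dots,b_k$ be independent centered Gaussian vectors in $\R^d$ with covariance $R^2I$. Since $\|\mu\|_{(\sigma)}<\infty$ and $\sigma<d$,
\begin{equation}\label{energy}
\iint e^{-2\pi^2R^2|x-x'|^2}d\mu(x)\,d\mu(x')=\E|\hat\mu(b_1)|^2\lesssim R^{-\sigma}.
\end{equation}

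\subsection{Removing heavy cubes}
\begin{lem}\label{lem-remove}
For arbitrarily large $R$ there is $\psi\in C_0^\infty(\R^d)$ with $0\leq\psi<1$, and $\psi=0$ in Case R, such that $\mu':=(1-\psi)\mu$ satisfies $M_{\mu'}(1/R)\lesssim R^{-t}$. Moreover, if $\omega$ is a trigonometric polynomial with frequencies in $B(0,S)$, where $S\geq R$, then
\begin{equation}\label{junk}
|\hat{\omega\psi\mu}(\xi)|\lesssim\|\omega\|_{L^\infty(\R^d)}(S/R)^{d/2}(S+|\xi|)^{-t/2},\quad\forall\,\xi\in\R^d.
\end{equation}
\end{lem}
\begin{proof}
In Case R this is \eqref{light}. In Case O, partition $\R^d$ into cubes $Q$ of side $1/R$. By \eqref{energy}, $\sum\mu(Q)^2\lesssim R^{-\sigma}$, so $O(R^{\sigma/3})$ cubes have mass above $R^{-t}$. Choose $0\leq\psi\leq1-R^{-d}$ equal to $1-R^{-d}$ on these cubes, supported in their $1/R$-neighborhood, and with $|\partial^\alpha\psi|\lesssim_\alpha R^{|\alpha|}$. The bound on $M_{\mu'}$ follows.

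Suppose $|\omega|\leq1$ and let $h=\omega\psi$. By Bernstein's inequality, $|\partial^\alpha h|\lesssim_\alpha S^{|\alpha|}$. The support of $h$ has volume $O(R^{\sigma/3-d})$, so Plancherel's theorem gives
$$\int|\hat h(\zeta)|^2(1+|\zeta|/S)^{4d}\,d\zeta\lesssim R^{\sigma/3-d}.$$
Since $\sigma<d$, we also have
$$\int(1+|\zeta|/S)^{-4d}|\hat\mu(\xi-\zeta)|^2\,d\zeta\lesssim S^d(S+|\xi|)^{-\sigma}.$$
By Cauchy-Schwarz, $|\hat h*\hat\mu(\xi)|\lesssim R^{\sigma/6}(S/R)^{d/2}(S+|\xi|)^{-\sigma/2}$. This implies \eqref{junk}, because $R\leq S$ and $\sigma/3=t/2$.
\end{proof}

From now on $R$ tends to infinity through values given by this lemma.

\subsection{Random progressions}
For $m\in\Z^k$ write $b(m)=\sum_lm_lb_l\in\R^d$. Put
$$D=\{m\in\Z^k:0<|m|_\infty\leq8n\},\qquad\eta=\frac{d-\gamma}{2d}.$$
Part (c) below is a Euclidean analog of uniformity estimates for random linear hash functions over finite fields. See \cite{DD22}, and \cite{PB24} for an approach by moments.

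\begin{lem}\label{lem-progression}
There exist $k_0$ and $0<\delta\leq t/2$, depending only on $d,\gamma,t$, such that the following holds for $k\geq k_0$. Let $\tau$ be a nonrandom complex measure, possibly depending on $R$, with
$$|\tau|\lesssim\mu,\qquad\|\tau\|_{(t)}\lesssim1,\qquad M_{|\tau|}(1/R)\lesssim R^{-t}.$$
Then with probability $1-o(1)$,
\begin{enumerate}[(a)]
\item $2R^\eta\leq|b(m)|\leq T/2$ for all $m\in D$;
\item $\sum_{m\in D}(1+|b(m)|)^{-\sigma}\leq R^{t-\sigma}$ and $\sum_{m\in D}|\hat\tau(b(m))|^2\leq R^{t-\sigma}$;
\item $\big|\sum_{m\in D}\hat\tau(b(m))e(m\cdot y)\big|\leq R^{-\delta}$ for all $y\in\T^k$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector $b(m)$ has the law of $|m|b_1$. So the lower bound in (a) fails with probability $\lesssim NR^{(\eta-1)d}=o(1)$. The upper bound holds for large $R$ as soon as all $|b_l|\leq R\log R$, since $\gamma<d$. Each term in (b) has expectation $O(R^{-\sigma})$; for the second sum this follows from \eqref{energy} and $|\tau|\lesssim\mu$. Since $\gamma<t$, Markov's inequality gives (b).

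For (c), take $\varphi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and define $\tau'$ by
$$\hat{\tau'}(\xi)=(1-\varphi(R^{-\eta}\xi))\hat\tau(\xi).$$
Then $\tau-\tau'$ is the convolution of $\tau$ with a function of bounded $L^1$ norm. Thus $|\tau'|$ has bounded mass and $M_{|\tau'|}(1/R)\lesssim R^{-t}$. Also $|\hat{\tau'}|\lesssim R^{-c}$ with $c=\eta t/2$. On the event (a), the sum in (c) equals
$$\rho(y):=\sum_{m\in D}\hat{\tau'}(b(m))e(m\cdot y).$$
For an even integer $p$,
\begin{equation}\label{expand}
\E|\rho(y)|^p\leq\sum_{m^1,\dots,m^p\in D}\Big|\E\prod_{j=1}^p\hat{\tau_j}(b(m^j))\Big|,
\end{equation}
where each $\tau_j$ is $\tau'$ or its conjugate reflection.

We sort the terms by the rank $r$ of the matrix with rows $m^1,\dots,m^p$. Choose an invertible $r\times r$ submatrix, and let $J$ be its set of rows. The whole matrix is determined by the $r$ rows and the $r$ columns through this submatrix. So there are $O(N^rn^{p^2})$ matrices of rank $r$.

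Each term of \eqref{expand} is $O(R^{-cp})$. It is also at most
$$\int\exp\Big(-2\pi^2R^2\sum_{l=1}^k\Big|\sum_{j=1}^pm^j_lx_j\Big|^2\Big)\,d|\tau_1|(x_1)\cdots d|\tau_p|(x_p).$$
The submatrix has integer entries of size $O(n)$, so its inverse has norm $O(n^p)$. Hence, once the $x_j$ with $j\notin J$ are fixed, there are points $x_j^0$ such that
$$\sum_l\Big|\sum_jm^j_lx_j\Big|^2\gtrsim n^{-2p}\sum_{j\in J}|x_j-x_j^0|^2.$$
By the ball condition, integration in each $x_j$, $j\in J$, contributes $O(n^{pd}R^{-t})$. The term is therefore $O(n^{dp^2}R^{-tr})$.

Combining the two bounds gives
$$\E\|\rho\|_p^p\lesssim n^{(d+1)p^2}\max_{1\leq r\leq p}\min\{R^{\gamma r-cp},R^{-(t-\gamma)r}\}\leq n^{(d+1)p^2}R^{-c'p},$$
where $c'=c(t-\gamma)/t$. Here we used the first entry of the minimum for $r\leq cp/t$ and the second otherwise.

Choose $p$ with $c'p\geq d+3$, and put $k_0=d(d+1)p^2$, so that $n^{(d+1)p^2}\lesssim R$. The polynomial $\rho^{p/2}$ has $O(N)$ frequencies, so $\|\rho\|_\infty^p\lesssim N\|\rho\|_p^p$ by Cauchy-Schwarz. Thus $\E\|\rho\|_\infty^p\lesssim R^{-2}$, and (c) follows with $\delta=\min\{1/p,t/2\}$.
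\end{proof}

Let $\mathcal B=\{m\in\Z^k:|m|_\infty\leq4n\}$. For $\xi\in\R^d$, let $m_\xi\in\mathcal B$ minimize $|\xi-b(m)|$. Every $m\in\mathcal B$ satisfies $|b(m-m_\xi)|\leq2|\xi-b(m)|$. So (a) and (b) imply
\begin{align}
\sum_{m\in\mathcal B\setminus\{m_\xi\}}(1+|\xi-b(m)|)^{-\sigma}&\lesssim R^{t-\sigma},&&\forall\,\xi\in\R^d,\label{near}\\
\sum_{m\in\mathcal B}(1+|\xi-b(m)|)^{-\sigma}&\lesssim N|\xi|^{-\sigma},&&\forall\,|\xi|\geq T.\label{far}
\end{align}

\subsection{A bounded random polynomial}
Let $\Gamma=\{m\in\Z^k:|m|_\infty\leq2n,\ m_1\geq1\}$.

\begin{lem}\label{lem-P}
Given $c^1,\dots,c^L\in\mathbb C^\Gamma$, there is a trigonometric polynomial $P$ on $\T^k$ with frequencies in $\Gamma$ such that $|P|\leq1$, $\|P\|_2^2\geq2^{-k}$ and
$$\Big|\sum_{m\in\Gamma}\hat P(m)c^l_m\Big|\lesssim\sqrt{\log(2L)}\,N^{-1/2}\|c^l\|_{\ell^2},\quad1\leq l\leq L.$$
\end{lem}
\begin{proof}
Let $F\geq0$ be the Fej\'er kernel, $\hat F(m)=\prod_l(1-|m_l|/n)_+$. In each residue class modulo $n\Z^k$, at most $2^k$ of its coefficients are nonzero, and they sum to $1$. For random signs $\varepsilon_j$ put
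$$P_0(y)=N^{-1}\sum_{j\in\{0,\dots,n-1\}^k}\varepsilon_jF(y-j/n).$$
Then $|P_0|\leq N^{-1}\sum_jF(y-j/n)=1$. Also $\hat{P_0}(m)=\hat F(m)\hat\varepsilon(m)$, where the function $\hat\varepsilon(m)=N^{-1}\sum_j\varepsilon_je(-m\cdot j/n)$ has $\ell^2$ norm $1$ over a period. Hence $\|P_0\|_2^2\geq2^{-k}$.

For any vector $c$ we have $\sum_m\hat{P_0}(m)c_m=\sum_j\varepsilon_jz_j$, where
$$z_j=N^{-1}\sum_m\hat F(m)c_me(-m\cdot j/n).$$
Parseval's identity on $(\Z/n\Z)^k$ and convexity give $\sum_j|z_j|^2\leq N^{-1}\|c\|_{\ell^2}^2$. Take $P(y)=e(ny_1)P_0(y)$, and choose the signs by \eqref{signs}.
\end{proof}

\section{Exponential bases: the inductive step}\label{sec-step}
For a finite set $\Lambda\subset\R^d$, let $V_\Lambda$ be the span of $\{e_\lambda\}_{\lambda\in\Lambda}$, and let $G_\mu(\Lambda)$ be their Gram matrix in $L^2(\mu)$. Matrices carry the operator norm. The \emph{residual} of $f$ for $(\mu,\Lambda)$ is $f$ minus its orthogonal projection onto $V_\Lambda$ in $L^2(\mu)$. Unless stated otherwise, supremum norms in $x$ are taken over $E:=\supp\mu$.

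\begin{prop}\label{prop-step}
Let $\mu$ be admissible, and let $\Lambda\ni0$ be finite with $G_\mu(\Lambda)$ invertible. Let $f$ be a trigonometric polynomial whose residual $g$ is nonzero in $L^2(\mu)$, and put
$$a=\frac{\|g\|_{L^2(\mu)}^2}{4\|g\|_\infty}.$$
For every $\epsilon>0$ there exist an admissible $\nu$ with support $E$ and a finite $\Lambda'\supset\Lambda$ such that
\begin{enumerate}[(i)]
\item $\|\nu-\mu\|_{(\beta)}<\epsilon$;
\item $\|G_\nu(\Lambda')-G_\mu(\Lambda)\oplus I\|<\epsilon$, and the two matrices are equal in Case O;
\item the residual $g'$ of $f$ for $(\nu,\Lambda')$ satisfies
$$\|g'\|_\infty\leq\|g\|_\infty+a+\epsilon,\qquad\|g'\|_{L^2(\nu)}^2\leq\|g\|_{L^2(\mu)}^2-2^{-k}a^2+\epsilon.$$
\end{enumerate}
\end{prop}

We first solve the problem on the product $E\times\T^k$. We then transfer the solution to $E$ through the map
$$\pi(x)=(b_1\cdot x,\dots,b_k\cdot x)\in\T^k.$$
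For a function $\Psi(x,y)$ write $\Psi^\pi(x)=\Psi(x,\pi(x))$. In particular, $e(m\cdot y)$ becomes $e_{b(m)}$.

\subsection{Choice of the frequencies}
The products $h_1\overline{h_2}$ with $h_1,h_2\in V_\Lambda+\mathbb Cg$ span a finite dimensional subspace of $L^2(\mu)$. It is closed under conjugation and contains $1$ and $g$. Choose an orthonormal basis $\{u_i\}$ of it consisting of real trigonometric polynomials. Let $\mathcal W$ be the space of functions
$$\Psi(x,y)=\sum_iu_i(x)\Psi_i(y)$$
on $E\times\T^k$ such that each $\Psi_i$ has frequencies in $\mathcal B$.

Take $\psi$ and $\mu'$ from Lemma \ref{lem-remove}, and set
$$\tau_{ij}=u_iu_j\mu',\qquad\rho_{ij}(y)=\sum_{|m|_\infty\leq8n}\hat{\tau_{ij}}(b(m))e(m\cdot y)-\delta_{ij}.$$
The $\rho_{ij}$ are real. Expanding in Fourier series gives, for $\Psi,\Phi\in\mathcal W$,
\begin{equation}\label{identity}
\int\Psi^\pi\Phi^\pi\,d\mu'=\iint\Psi\Phi\,d\mu\,dy+\sum_{i,j}\int\Psi_i\Phi_j\rho_{ij}\,dy.
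\end{equation}
By \eqref{junk} with $S=R$,
\begin{equation}\label{tau}
\|\tau_{ij}\|_{(t)}\lesssim1,\qquad|\hat{\rho_{ij}}(0)|=|\hat{u_iu_j\psi\mu}(0)|\lesssim R^{-t/2}.
\end{equation}
So Lemma \ref{lem-progression} applies to all the $\tau_{ij}$. Fix $b_1,\dots,b_k$ for which its conclusions hold for every $i,j$. Then
\begin{equation}\label{rho}
\|\rho_{ij}\|_\infty\lesssim R^{-\delta},\qquad\|\rho_{ij}\|_2^2\lesssim R^{t-\sigma}.
\end{equation}
We take $\Lambda'=\Lambda\cup b(\Gamma)$. For large $R$, part (a) of the lemma shows that the union is disjoint and that $b$ is injective on $\Gamma$.

Fix $\ell\geq2$ with $\ell(\sigma-\beta)>\gamma$, and let $\Xi$ be an $R^{-\ell d}$-net of $B(0,R^\ell)$ with $\#\Xi\leq R^{O(1)}$. Let $P$ be given by Lemma \ref{lem-P} for the vectors
\begin{equation}\label{vectors}
\big(\hat{\overline g\mu}(\xi-b(m))\big)_{m\in\Gamma},\ \xi\in\Xi,\qquad\text{and}\qquad\big(\hat{\rho_{ij}}(m'-m)\big)_{m\in\Gamma},\ m'\in\mathcal B.
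\end{equation}

\subsection{The model measure}
Define
$$W(x,y)=1+\frac{\overline{g(x)}P(y)+g(x)\overline{P(y)}}{4\|g\|_\infty},\qquad d\mathbf m=W\,d\mu\,dy.$$
Then $W\in\mathcal W$ and $\frac12\leq W\leq\frac32$ on $E\times\T^k$. Each $W_i$ is real, and is a linear combination of $1,P,\overline P$ with coefficients independent of $R$. Since $\int P\,dy=0$ and $\int g\,d\mu=0$, the marginals of $\mathbf m$ are $\mu$ and $dy$.

Let $\mathcal Q$ be the span of $\{e(m\cdot y)\}_{m\in\Gamma}$, and let $\mathcal V=V_\Lambda+\mathcal Q$. As $\Gamma$ is disjoint from $-\Gamma$, for $h\in L^2(\mu)$ and $Q\in\mathcal Q$ we have
$$\int h\overline Q\,d\mathbf m=\frac1{4\|g\|_\infty}\int h\overline g\,d\mu\int P\overline Q\,dy.$$
Taking $h\in V_\Lambda$ shows that $V_\Lambda\perp\mathcal Q$ in $L^2(\mathbf m)$. So the natural basis of $\mathcal V$ has Gram matrix $G_\mu(\Lambda)\oplus I$. Taking $h=g$ shows that the projection of $g$ onto $\mathcal Q$ is $aP$. Thus $g_*:=g-aP$ satisfies
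\begin{equation}\label{model}
g_*\perp\mathcal V,\qquad\|g_*\|_\infty\leq\|g\|_\infty+a,\qquad\|g_*\|_{L^2(\mathbf m)}^2\leq\|g\|_{L^2(\mu)}^2-2^{-k}a^2.
\end{equation}
Note that $f-g_*^\pi\in V_{\Lambda'}$. Note also that $F_1\overline{F_2}\in\mathcal W$ whenever $F_1,F_2\in\mathcal V+\mathbb Cg$.

We claim that
\begin{equation}\label{W-small}
\|(W^\pi-1)\mu\|_{(\beta)}=o(1).
\end{equation}
It suffices to estimate $\tau=\overline gP^\pi\mu$, for which
$$\hat\tau(\xi)=\sum_{m\in\Gamma}\hat P(m)\,\hat{\overline g\mu}(\xi-b(m)).$$
By \eqref{near} and \eqref{far}, the vector $(\hat{\overline g\mu}(\xi-b(m)))_m$ has norm $O(1)$ for every $\xi$, and norm $O(N^{1/2}|\xi|^{-\sigma/2})$ for $|\xi|\geq T$. By the choice of $P$, for $\xi\in\Xi$,
$$|\hat\tau(\xi)|\lesssim\sqrt{\log R}\cdot\begin{cases}N^{-1/2},&|\xi|\leq T,\\|\xi|^{-\sigma/2},&|\xi|\geq T.\end{cases}$$
The Lipschitz constant of $\hat\tau$ is $O(1)$, so passing from $\Xi$ to $B(0,R^\ell)$ costs $O(R^{-\ell d})$. For $|\xi|\geq R^\ell$, Cauchy-Schwarz gives $|\hat\tau(\xi)|\lesssim N^{1/2}|\xi|^{-\sigma/2}$. Hence
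$$\|\tau\|_{(\beta)}\lesssim\sqrt{\log R}\,\big(T^{\beta/2}N^{-1/2}+T^{(\beta-\sigma)/2}\big)+R^{-\ell d/2}+R^{(\gamma-\ell(\sigma-\beta))/2}=o(1),$$
as claimed.

\subsection{Proof of Proposition \ref{prop-step} in Case R}
Here $\mu'=\mu$. Let $\nu=W^\pi\mu$. Since $\Psi_i(y)=\int\Psi(x,y)u_i(x)\,d\mu(x)$ and $W\geq\frac12$, we have $\|\Psi_i\|_1\lesssim\|\Psi\|_{L^1(\mathbf m)}$. So \eqref{identity} and \eqref{rho} give
\begin{equation}\label{approx}
\Big|\int\Psi^\pi\,d\nu-\int\Psi\,d\mathbf m\Big|\lesssim R^{-\delta}\|\Psi\|_{L^1(\mathbf m)},\quad\forall\,\Psi\in\mathcal W.
\end{equation}
In particular $\nu$ has mass $1+o(1)$. Normalizing it changes the quantities in (i)--(iii) by $o(1)$, so we may ignore the normalization. Now (i) is \eqref{W-small}, and (ii) follows from \eqref{approx} with $\Psi=|F|^2$, $F\in\mathcal V$. The second bound in (iii) follows from $\|g'\|_{L^2(\nu)}\leq\|g_*^\pi\|_{L^2(\nu)}$ and \eqref{approx} with $\Psi=|g_*|^2$.

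For the first bound in (iii), write $g'=(g_*-v)^\pi$ with $v\in\mathcal V$. Let $F\in\mathcal V$. Then $g'\perp F^\pi$ in $L^2(\nu)$ and $g_*\perp F$ in $L^2(\mathbf m)$. So \eqref{approx} with $\Psi=(g_*-v)\overline F$ gives
$$\Big|\int v\overline F\,d\mathbf m\Big|\lesssim R^{-\delta}(1+\|v\|_\infty)\|F\|_{L^1(\mathbf m)}.$$
Take for $F$ the reproducing kernel of $\mathcal V\subset L^2(\mathbf m)$ at a point of $E\times\T^k$. It is the sum of the reproducing kernel of $V_\Lambda\subset L^2(\mu)$ and a Dirichlet kernel of the box $\Gamma$. Hence $\|F\|_{L^1(\mathbf m)}\lesssim(\log R)^k$. We conclude that $\|v\|_\infty=o(1)$, and \eqref{model} finishes the proof.

\subsection{Proof of Proposition \ref{prop-step} in Case O}
Now $\sigma=3t/2$, so $R^{t-\sigma}=R^{-t/2}$ in \eqref{near} and \eqref{rho}. We look for a real $Z\in\mathcal W$ such that $\nu:=(W+Z)^\pi\mu'$ satisfies the exact identity
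\begin{equation}\label{exact}
\int\Psi^\pi\,d\nu=\int\Psi\,d\mathbf m,\quad\forall\,\Psi\in\mathcal W.
\end{equation}
Let $\Pi$ be the Fourier projection onto the frequencies in $\mathcal B$. By \eqref{identity}, \eqref{exact} is equivalent to the system
\begin{equation}\label{system}
Z_i=-\sum_j\Pi\big(\rho_{ij}(W_j+Z_j)\big).
\end{equation}
The operator $\Pi$ preserves real functions and has norm $O((\log R)^k)$ on $L^\infty$. By \eqref{rho}, the right side of \eqref{system} is a contraction in the supremum norm when $R$ is large. So there is a real solution, and it satisfies
\begin{equation}\label{Z}
\|Z_i\|_\infty=o(1),\qquad\|Z_i\|_2\lesssim\max_j\|\rho_{ij}\|_2\lesssim R^{-t/4}.
\end{equation}
The density $(W+Z)^\pi(1-\psi)$ is smooth and positive on $E$. By \eqref{exact}, $\nu$ has mass $1$, so it is admissible with support $E$. Also by \eqref{exact}, the map $F\mapsto F^\pi$ preserves inner products on $\mathcal V+\mathbb Cg$. This gives (ii) with equality, and it gives $g'=g_*^\pi$. So (iii) follows from \eqref{model}.

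It remains to prove (i). Write
$$\nu-\mu=(W^\pi-1)\mu-(W+Z)^\pi\psi\mu+Z^\pi\mu.$$
The first term is handled by \eqref{W-small}. In the second, $\sum_iu_i\cdot(W_i+Z_i)\circ\pi$ is $O(1)$ on $\R^d$ and has frequencies in $B(0,T)$. By \eqref{junk} and \eqref{choice-k}, this term has norm
$$\lesssim R^{d^2/(2k)}T^{-(t-\beta)/2}=o(1).$$

For the third term we need the individual coefficients $\hat{Z_i}(m)$, $m\in\mathcal B$. By Cauchy-Schwarz, \eqref{rho} and \eqref{Z}, $|\hat{\rho_{ij}Z_j}(m)|\lesssim R^{-t/2}$. The second family in \eqref{vectors} gives
$$|\hat{\rho_{ij}P}(m)|\lesssim\sqrt{\log R}\,N^{-1/2}R^{-t/4}\lesssim N^{-1/2}.$$
The same holds with $\overline P$ in place of $P$, since $\rho_{ij}$ is real. Inserting these bounds and \eqref{tau} into \eqref{system}, we get
$$|\hat{Z_i}(0)|\lesssim N^{-1/2},\qquad|\hat{Z_i}(m)|\lesssim N^{-1/2}+|b(m)|^{-t/2}\quad(m\neq0).$$
By Lemma \ref{lem-progression}(a), it follows that
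\begin{equation}\label{coefficients}
\max_{m\in\mathcal B}(1+|b(m)|)^{\beta/2}|\hat{Z_i}(m)|\lesssim T^{\beta/2}N^{-1/2}+R^{-\eta(t-\beta)/2}=o(1).
\end{equation}

Since $\|u_i\mu\|_{(\sigma)}<\infty$,
$$|\hat{Z^\pi\mu}(\xi)|\lesssim\sum_i\sum_{m\in\mathcal B}|\hat{Z_i}(m)|\,(1+|\xi-b(m)|)^{-\sigma/2}.$$
Suppose first that $|\xi|\leq T$. We have $1+|\xi|\leq(1+|b(m)|)(1+|\xi-b(m)|)$, so by \eqref{coefficients} the terms with $m=m_\xi$ contribute $o(1)(1+|\xi|)^{-\beta/2}$. By Cauchy-Schwarz, \eqref{Z} and \eqref{near}, the other terms contribute $O(R^{-t/4}R^{-t/4})$, which is $o(T^{-\beta/2})$.

If $|\xi|>T$, then Cauchy-Schwarz, \eqref{Z} and \eqref{far} give
$$|\hat{Z^\pi\mu}(\xi)|\lesssim R^{-t/4}N^{1/2}|\xi|^{-3t/4}\lesssim R^{t/4}|\xi|^{-3t/4}\leq|\xi|^{-t/2}=o(1)|\xi|^{-\beta/2}.$$
Hence $\|Z^\pi\mu\|_{(\beta)}=o(1)$, and Proposition \ref{prop-step} is proved.

\section{Exponential bases: completeness}\label{sec-complete}
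Fix $0<\kappa<1$. Call $(\mu,\Lambda)$ a \emph{good pair} if $\mu$ is admissible, $\Lambda\ni0$ is finite, and
$$G_\mu(\Lambda)=I\ \text{ in Case O},\qquad\|G_\mu(\Lambda)-I\|<\kappa\ \text{ in Case R}.$$

\begin{lem}\label{lem-capture}
Let $(\mu,\Lambda)$ be a good pair, $f$ a trigonometric polynomial, $0<\beta<s_*$ and $\epsilon>0$. Then there is a good pair $(\nu,\Lambda')$ with
$$\supp\nu=\supp\mu,\qquad\Lambda'\supset\Lambda,\qquad\|\nu-\mu\|_{(\beta)}<\epsilon,$$
for which the residual of $f$ has $L^2(\nu)$ norm less than $\epsilon$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop-step} repeatedly, with the same $f$, $\beta$ and $k$. Choose errors $\epsilon_i$ whose sum is less than both $\epsilon$ and $\kappa-\|G_\mu(\Lambda)-I\|$. All the pairs obtained are good. Let $g_i$ be the successive residuals, and let $a_i$ be the corresponding values of $a$.

Suppose that $\|g_i\|_2\geq\epsilon$ for every $i$. Summing the second inequality in (iii) gives $\sum a_i^2<\infty$. The first inequality and Cauchy-Schwarz then give
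$$\|g_i\|_\infty\lesssim1+\sum_{j<i}a_j\lesssim\sqrt i.$$
But then $a_i\geq\epsilon^2/(4\|g_i\|_\infty)\gtrsim i^{-1/2}$, which contradicts $\sum a_i^2<\infty$. So the process reaches the required pair in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-spectral} and \ref{thm-Riesz}]
In Theorem \ref{thm-Riesz}, (b) implies (a), and (a) implies (c) by Proposition \ref{prop-heavy}. It remains to construct $\nu$ from an admissible $\mu$ in each of the two cases.

Let $f_1,f_2,\dots$ list the functions $e_\xi$, $\xi\in\mathbb Q^d$, each infinitely often. Choose nonnegative $\chi_i\in C_0^\infty$ with $\int\chi_i\,d\mu>0$, such that every open set meeting $\supp\mu$ contains the support of some $\chi_i$. Let $\beta_i\uparrow s_*$.

Start from the good pair $(\mu_0,\Lambda_0)=(\mu,\{0\})$. Lemma \ref{lem-capture} gives good pairs $(\mu_i,\Lambda_i)$, with $\supp\mu_i=\supp\mu$ and $\Lambda_i$ increasing, and functions $h_i\in V_{\Lambda_i}$, such that $\|\mu_i-\mu_{i-1}\|_{(\beta_i)}<\epsilon_i\leq2^{-i}$ and
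\begin{equation}\label{open}
\int|f_i-h_i|^2\,d\mu_i<1/i,\qquad\int\chi_i\,d\mu_i>0.
\end{equation}
Both inequalities in \eqref{open} survive a small perturbation of $\mu_i$ in the norm $\|\cdot\|_{(0)}$. We may therefore choose each $\epsilon_j$, $j>i$, so small that they also hold for the weak limit $\nu$ of the sequence $\mu_j$.

This limit is a probability measure, and $\supp\nu=\supp\mu$ by the choice of the $\chi_i$. For every $\beta<s_*$ the sequence converges in $\|\cdot\|_{(\beta)}$, so $\dF\nu\geq s_*$.

Let $\Lambda=\bigcup_i\Lambda_i$. The matrix $G_\nu(\Lambda_i)$ is a limit of principal submatrices of the $G_{\mu_j}(\Lambda_j)$. Hence $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\nu)$ in Case O, and is a Riesz sequence with constants $1\pm\kappa$ in Case R. By \eqref{open} for $\nu$, its closed span contains every $e_\xi$ with $\xi\in\mathbb Q^d$. These functions span a dense subspace of $L^2(\nu)$ by the Stone-Weierstrass theorem. So the system is complete.
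\end{proof}

\end{document}
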